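\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\title[Matchings and $k$-optimal sets]{Disjoint matchings covering the complement of a $k$-optimal set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\phi}{\varphi}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\begin{abstract}
  A vertex set $D$ of a graph $G$ is \emph{$k$-optimal} if it induces
  a subgraph of maximum degree less than $k$ and maximizes
  $k\sizeof{D}-\sizeof{E(G[D])}$. Favaron proved that such a set is
  $k$-dominating. Puleo conjectured that $G$ must even have $k$
  edge-disjoint matchings, each covering every vertex outside $D$, and
  he proved this for $k=1$ and for chordal graphs. We prove the
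  conjecture for all $k$ and all multigraphs, in a stronger form where
  each vertex outside $D$ prescribes the $k$ colours that must appear
  on its edges. Both results follow from a condition on vertex
  orderings that characterizes the maximizing sets exactly, as Berge's
  lemma does for maximum independent sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our \emph{graphs} are finite and loopless, and they may have parallel
edges unless we call them \emph{simple}. Throughout, $k$ is a positive
integer, and $e(S)$ is the number of edges with both ends in the vertex
set $S$.

A graph is \emph{$k$-edge-colourable} if its edge set is a union of $k$
matchings. We write $\alpha'_k(G)$ for the largest number of edges in a
$k$-edge-colourable subgraph of $G$. A matching \emph{covers} the
vertices incident to its edges.

Maximum independent sets are closely tied to matchings, through the
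following classical lemma.

\begin{theorem}[Berge~\cite{berge}]\label{thm:berge}
  An independent set $D$ has maximum size if and only if every
  independent set disjoint from $D$ can be matched into $D$.
\end{theorem}

It follows that if $D$ is a maximum independent set of $G$, then some
matching covers $V(G)-D$: take a maximal matching of $G-D$, and match
the vertices that it misses into $D$.

Fink and Jacobson~\cite{fink-jacobson} called a set $D$
\emph{$k$-dependent} if $\Delta(G[D])\leq k-1$, and
\emph{$k$-dominating} if every other vertex has at least $k$ neighbours
in $D$. They conjectured that a smallest $k$-dominating set is never
larger than a largest $k$-dependent set. Favaron settled this by means
of the function
\[ \phi_k(D)=k\sizeof{D}-e(D). \]
Let $\phi_k(G)$ be the maximum of $\phi_k(D)$ over all
$D\subseteq V(G)$, and call $D$ \emph{$k$-optimal} if it is
$k$-dependent and $\phi_k(D)=\phi_k(G)$. Such sets exist, since
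$\phi_k(D)$ does not decrease when we delete a vertex having degree at
least $k$ in $G[D]$. The $1$-optimal sets are the maximum independent
sets.

\begin{theorem}[Favaron~\cite{favaron}]\label{thm:favaron}
  In a simple graph, every $k$-optimal set is $k$-dominating.
\end{theorem}

While studying Tuza's conjecture on triangles, Puleo proposed that the
consequence of Theorem~\ref{thm:berge} noted above extends to every
$k$. His conjecture appears in \cite{puleo-favaron}, and again as
Conjecture~4.10 of \cite{puleo-maximal}.

\begin{conjecture}[Puleo~\cite{puleo-favaron,puleo-maximal}]\label{conj:puleo}
  If $D$ is a $k$-optimal set of a simple graph $G$, then some
  $k$-edge-colourable subgraph of $G$ has degree $k$ at every vertex
  of $V(G)-D$.
\end{conjecture}

Besides the case $k=1$, Puleo~\cite{puleo-favaron} proved the
conjecture for chordal graphs. For general graphs he showed that
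degree $k$ can be attained on any one independent subset of $V(G)-D$.
He also observed~\cite{puleo-maximal} that the conjecture holds if
``$k$-edge-colourable'' is weakened to ``of maximum degree at most
$k$''. We know of no later progress. We prove the whole conjecture,
with parallel edges allowed.

\begin{theorem}\label{thm:main}
  If $D$ is a $k$-optimal set of a graph $G$, then $G$ has $k$
  pairwise edge-disjoint matchings, each covering $V(G)-D$.
\end{theorem}

Complete graphs show that Theorem~\ref{thm:main} is sharp in two ways.
Let $D$ consist of all vertices but one. In $K_{k+1}$ this set is
$k$-optimal and the omitted vertex has degree $k$, so we cannot ask for
$k+1$ matchings. In $K_k$ it is $k$-dependent with
$\phi_k(D)=\phi_k(K_k)-1$, and the omitted vertex has degree $k-1$.
Thus the conclusion can fail when $D$ misses the optimum by just one.

Theorem~\ref{thm:main} asks for the same $k$ colours at every vertex
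outside $D$. In fact each vertex may choose its own.

\begin{theorem}\label{thm:list}
  Let $G$ be a graph, and let $D\subseteq V(G)$ satisfy
  $\phi_k(D)=\phi_k(G)$. For each $x\in V(G)-D$, let $L(x)$ be a set of
  $k$ colours. Then some subgraph of $G$ has a proper edge-colouring in
  which, for each $x\in V(G)-D$, every colour of $L(x)$ appears on an
  edge at $x$.
\end{theorem}

Unlike Theorem~\ref{thm:berge}, these two theorems have no converse:
the empty set satisfies both conclusions in $K_{k,k}$ (for the second,
use Theorem~\ref{thm:galvin} below with the lists of one side, after
adding pendant edges if the other side is to be served too, or simply
take $k=1$ and equal lists for the first). We obtain an equivalence by
passing from matchings to paths that respect a vertex ordering.

Fix a linear ordering of $V(G)$. The later end of an edge is its
\emph{tail}, and the earlier end is its \emph{head}. A set of edges is
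\emph{monotone} if no two of them have the same tail and no two have
the same head. The ordering \emph{starts with $D$} if each vertex of
$D$ precedes each vertex outside $D$. For such an ordering, a
\emph{$k$-descent to $D$} is a family of pairwise disjoint monotone
sets $F_1,\ldots,F_k$ such that:
\begin{enumerate}[(i)]
\item every vertex outside $D$ is the tail of an edge in each $F_i$, and
\item every edge of $G[D]$ lies in some $F_i$.
\end{enumerate}
The next two theorems characterize the sets that maximize $\phi_k$.

\begin{theorem}\label{thm:descent}
  Let $G$ be a graph and $D\subseteq V(G)$. If $\phi_k(D)=\phi_k(G)$,
  then every ordering that starts with $D$ has a $k$-descent to $D$.
\end{theorem}

\begin{theorem}\label{thm:converse}
  Let $G$ be a graph and $D\subseteq V(G)$. If $\phi_k(D)<\phi_k(G)$,
  then some ordering that starts with $D$ has no $k$-descent to $D$.
\end{theorem}

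Placing a given vertex directly after $D$ in Theorem~\ref{thm:descent}
recovers Theorem~\ref{thm:favaron}. Placing an independent set there
recovers Puleo's result on independent subsets, and with it the
``only if'' half of Theorem~\ref{thm:berge}.

Several of our tools come from Puleo's work. In \cite{puleo-favaron} he
orients $G-D$, splits each of its vertices in two, applies Galvin's
kernel method, and keeps alternate edges of the resulting paths. He
colours the edges to $D$ in a separate step, and to reconcile the two
colourings he needs a decomposition that he could only conjecture to
exist. The new step here is to split all of $G$, with $D$ placed first.
A single minimum cut then accounts for both kinds of edges, and no
decomposition is needed.

In Section~\ref{sec:descent} we introduce the split graph and prove
Theorem~\ref{thm:descent}. Section~\ref{sec:list} turns descents into
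matchings, proving Theorems~\ref{thm:main} and~\ref{thm:list}, and ends
with an application to Tuza's conjecture in multigraphs.
Theorem~\ref{thm:converse} is proved in Section~\ref{sec:converse}.

\begin{remark}
  Terminology varies. Our $k$-dependent sets are often called
  \emph{$k$-independent}, and some authors use ``$k$-dependent'' for
  sets inducing maximum degree at most $k$. We follow
  \cite{fink-jacobson,puleo-favaron}.
\end{remark}

\section{Proof of Theorem~\ref{thm:descent}}\label{sec:descent}

It helps to read the maximization of $\phi_k$ as a covering problem, in
which a vertex costs $k$ and an edge left uncovered costs $1$. Define
\[ c_k(G)=\min_{S\subseteq V(G)}\bigl(k\sizeof{S}+e(V(G)-S)\bigr)
   =k\sizeof{V(G)}-\phi_k(G). \]
Thus $c_1(G)$ is the vertex cover number. Always
$\alpha'_k(G)\leq c_k(G)$, and for bipartite graphs there is equality.
This fact is standard (compare Lebensold~\cite{lebensold}), but we give
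the proof because we will refer to its network.

\begin{lemma}\label{lem:bipartite}
  If $B$ is a bipartite graph, then $\alpha'_k(B)=c_k(B)$.
\end{lemma}

\begin{proof}
  Let $P$ and $Q$ be the parts of $B$. Direct each edge from $P$ to $Q$
  and give it capacity $1$. Add a source with an arc of capacity $k$ to
  each vertex of $P$, and a sink with an arc of capacity $k$ from each
  vertex of $Q$. Integral flows correspond to subgraphs of $B$ with
  maximum degree at most $k$. By K\"onig's edge-colouring
  theorem~\cite{konig}, these are exactly the $k$-edge-colourable
  subgraphs. So the maximum flow value is $\alpha'_k(B)$.

  Given a cut, let $Z$ consist of the vertices of $P$ on the sink side
  and the vertices of $Q$ on the source side. This is a bijection
  between cuts and subsets of $V(B)$, and the cut has capacity
  $k\sizeof{Z}+e(V(B)-Z)$. So the minimum cut capacity is $c_k(B)$, and
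  the max-flow min-cut theorem~\cite{ford-fulkerson} gives the result.
\end{proof}

Equality can fail in other graphs; for instance, $\alpha'_1(K_3)=1$ and
$c_1(K_3)=2$. We therefore move to a bipartite graph, by the device
that Fulkerson~\cite{fulkerson} used to prove Dilworth's theorem. Given
an ordering $<$ of $V(G)$, the \emph{split graph} $B(G,<)$ has two
vertices $v^+$ and $v^-$ for each $v\in V(G)$. For each edge of $G$
with tail $u$ and head $v$, it has one edge joining $u^+$ to $v^-$. We
identify the edges of the two graphs. The monotone sets of $G$ are then
precisely the matchings of $B(G,<)$.

Let $\lambda_k(G,<)$ be the largest size of a union of $k$ monotone
sets, so that $\lambda_k(G,<)=\alpha'_k(B(G,<))$. The point of the
next lemma is that splitting never makes a graph cheaper to cover. For
$k=1$ it is the acyclic case of the Gallai--Milgram
theorem~\cite{gallai-milgram}.

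\begin{lemma}\label{lem:lower}
  For every graph $G$ and every ordering $<$ of $V(G)$, we have
  $\lambda_k(G,<)\geq c_k(G)$.
\end{lemma}

\begin{proof}
  Let $B=B(G,<)$. By Lemma~\ref{lem:bipartite}, there is
  $Z\subseteq V(B)$ with
  \[ \lambda_k(G,<)=k\sizeof{Z}+\sizeof{E(B-Z)}. \]
  Let $S$ be the set of $v\in V(G)$ such that $v^+\in Z$ or $v^-\in Z$.
  Then $\sizeof{S}\leq\sizeof{Z}$. Neither end of an edge of $G-S$ has
  a copy in $Z$, so every such edge is also an edge of $B-Z$. Hence
  \[ \lambda_k(G,<)\geq k\sizeof{S}+\sizeof{E(G-S)}\geq c_k(G).\qedhere \]
\end{proof}

When the ordering starts with $D$, counting tails gives a bound in the
other direction.

\begin{lemma}\label{lem:upper}
  Suppose that the ordering starts with $D$, and let $F_1,\ldots,F_k$
  be pairwise disjoint monotone sets. Then
  \[ \sum_{i=1}^k\sizeof{F_i}\leq k\sizeof{V(G)}-\phi_k(D), \]
  with equality if and only if $F_1,\ldots,F_k$ is a $k$-descent to $D$.
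\end{lemma}

\begin{proof}
  Each $F_i$ has at most $\sizeof{V(G)-D}$ edges with tail outside $D$,
  and all $k$ of these bounds are attained exactly when (i) holds.
  Since $D$ comes first, the edges with tail in $D$ are the edges of
  $G[D]$. The sets $F_i$ contain at most $e(D)$ of these in total, with
  equality exactly when (ii) holds. Finally,
  $k\sizeof{V(G)-D}+e(D)=k\sizeof{V(G)}-\phi_k(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
  Let $<$ start with $D$. Subsets of monotone sets are monotone, so
  Lemma~\ref{lem:lower} provides pairwise disjoint monotone sets
  $F_1,\ldots,F_k$ with
  \[ \sum_{i=1}^k\sizeof{F_i}\geq c_k(G)=k\sizeof{V(G)}-\phi_k(G)
     =k\sizeof{V(G)}-\phi_k(D). \]
  Thus equality holds in Lemma~\ref{lem:upper}, and these sets form a
  $k$-descent to $D$.
\end{proof}

\begin{remark}\label{rem:algorithm}
  Finding a $k$-optimal set is NP-hard, already for $k=1$. Nevertheless
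  we can find, in polynomial time, a $k$-dependent set $D$ and an
  ordering with a $k$-descent to $D$. Begin with $D=V(G)$ and repeat
  the following. Delete vertices of degree at least $k$ in $G[D]$, one
  at a time, until $D$ is $k$-dependent. Take any ordering that starts
  with $D$, and solve the flow problem of Lemma~\ref{lem:bipartite} for
  its split graph. If the flow value is $k\sizeof{V(G)}-\phi_k(D)$,
  then a $k$-edge-colouring of the flow is a descent, and we stop.
  Otherwise the value is smaller, and the proof of
  Lemma~\ref{lem:lower} gives a set $S$ with
  $\phi_k(V(G)-S)>\phi_k(D)$. Replace $D$ by $V(G)-S$. The nonnegative
  integer $k\sizeof{V(G)}-\phi_k(D)$ starts at $\sizeof{E(G)}$ and
  drops at each replacement, so there are at most $\sizeof{E(G)}$
  replacements.
\end{remark}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:list}}\label{sec:list}

A monotone set may use two edges at a vertex, so it need not be a
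matching. However, it cannot contain a cycle, and this lets us discard
edges without uncovering any tail. The same observation is used in
\cite{puleo-favaron}.

\begin{lemma}\label{lem:alternate}
  Every monotone set $F$ contains a matching that covers the tails of
  all edges of $F$. Such a matching has at least $\sizeof{F}/2$ edges.
\end{lemma}

\begin{proof}
  Direct each edge of $F$ from its tail to its head. All indegrees and
  outdegrees are at most $1$, and there is no directed cycle because
  every edge points to an earlier vertex. So $F$ is a union of
  vertex-disjoint directed paths. From each path $v_0v_1\cdots v_m$,
  take the edges $v_jv_{j+1}$ with $j$ even. They form a matching that
  covers $v_0,\ldots,v_{m-1}$, which are the tails on this path. Since
  $F$ has $\sizeof{F}$ distinct tails, any matching that covers them
  has at least $\sizeof{F}/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
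  Choose an ordering that starts with $D$. By
  Theorem~\ref{thm:descent}, it has a $k$-descent $F_1,\ldots,F_k$ to
  $D$. Let $M_i\subseteq F_i$ be the matching from
  Lemma~\ref{lem:alternate}. The $M_i$ are pairwise disjoint, and by
  (i) each of them covers $V(G)-D$.
\end{proof}

\begin{remark}
  Property (ii) of a descent cannot be kept when we pass to matchings.
  In $K_3$, any two vertices form a $2$-optimal set $D$. Two disjoint
  matchings covering the third vertex must each use an edge at that
  vertex, and then neither can contain the edge of $G[D]$.
\end{remark}

For the list version we recolour the descent before discarding edges,
using Galvin's theorem.

\begin{theorem}[Galvin~\cite{galvin}]\label{thm:galvin}
  Let $B$ be a bipartite graph, possibly with parallel edges, with
  $\Delta(B)\leq k$. If each edge is given a list of $k$ colours, then
  $B$ has a proper edge-colouring in which each edge receives a colour
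  from its list.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
  Choose an ordering $<$ that starts with $D$, and let
  $F_1,\ldots,F_k$ be a $k$-descent to $D$. Let $B$ be the subgraph of
  $B(G,<)$ formed by the edges of $F_1\cup\cdots\cup F_k$ whose tails
  lie outside $D$. As a union of $k$ matchings, $B$ has maximum degree
  at most $k$. By (i), the vertex $x^+$ has degree exactly $k$ in $B$
  for every $x\in V(G)-D$.

  Give each edge of $B$ the list $L(x)$, where $x$ is its tail, and
  colour $B$ by Theorem~\ref{thm:galvin}. The $k$ edges at $x^+$
  receive distinct colours from the $k$-set $L(x)$, so they use all of
  $L(x)$. For each colour $c$, the edges of colour $c$ form a matching
  of $B(G,<)$, and hence a monotone set of $G$. Every $x$ with
  $c\in L(x)$ is a tail in this set. By Lemma~\ref{lem:alternate}, the
  set contains a matching $M_c$ of $G$ that covers all such $x$. The
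  matchings $M_c$ are pairwise disjoint, so they are the colour classes
  of the required colouring.
\end{proof}

\begin{remark}
  In \cite{puleo-favaron}, Conjecture~\ref{conj:puleo} is derived from
  a second conjecture. That one asks for an orientation without
  directed odd cycles whose arcs can be labelled so that each vertex
  $v$ has distinct labels on its entering arcs and the labels
  $1,\ldots,d^+(v)$ on its leaving arcs. Our proof bypasses this second
  conjecture and does not settle it.
\end{remark}

We finish the section with the application that motivated
Conjecture~\ref{conj:puleo}. Let $\nu(G)$ be the largest number of
edge-disjoint triangles in $G$, and let $\tau(G)$ be the fewest edges
meeting every triangle. Tuza~\cite{tuza} conjectured that
$\tau(G)\leq2\nu(G)$ for simple graphs. Chapuy, DeVos, McDonald, Mohar
and Scheide~\cite{CDMMS} proposed the same bound for weighted graphs,
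or equivalently for graphs with parallel edges. Write $I_k\vee H$ for
the graph obtained from $H$ by adding $k$ independent vertices, each
joined to every vertex of $H$ by one edge. Puleo~\cite{puleo-maximal}
proved the following for simple $H$ using Vizing fans. Our argument
needs no bound on multiplicity.

\begin{corollary}\label{cor:tuza}
  Every graph $H$ satisfies $2\alpha'_k(H)\geq k\sizeof{V(H)}-\phi_k(H)$.
  If $H$ is triangle-free, then $\tau(I_k\vee H)\leq2\nu(I_k\vee H)$.
\end{corollary}

\begin{proof}
  Take any ordering of $V(H)$. By Lemma~\ref{lem:lower}, there are $k$
  disjoint monotone sets with at least $c_k(H)$ edges in total.
  Applying Lemma~\ref{lem:alternate} to each gives
  $2\alpha'_k(H)\geq c_k(H)$, which is the first claim.

  Now let $H$ be triangle-free, so that each triangle of $I_k\vee H$
  consists of an edge of $H$ and a vertex of $I_k$. For any
  $S\subseteq V(H)$, the edges between $S$ and $I_k$, together with the
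  edges of $H-S$, meet every triangle. Thus
  $\tau(I_k\vee H)\leq c_k(H)$. Given $k$ disjoint matchings of $H$, we
  get edge-disjoint triangles by joining the edges of the $i$th
  matching to the $i$th vertex of $I_k$. Thus
  $\nu(I_k\vee H)\geq\alpha'_k(H)$, and the second claim follows from
  the first.
\end{proof}

The first inequality is tight for every $k$. A triangle whose three
edges each have multiplicity $k$ has $\alpha'_k=k$ and $c_k=2k$.

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

We need a version of the bound in Lemma~\ref{lem:upper} for a set that
is consecutive in the ordering but need not come first.

\begin{lemma}\label{lem:interval}
  If the vertices of $D'$ are consecutive in the ordering $<$, then
  \[ \lambda_k(G,<)\leq k\sizeof{V(G)}-\phi_k(D'). \]
\end{lemma}

\begin{proof}
  Partition $V(G)-D'$ into sets $T$ and $R$ so that the ordering lists
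  $T$, then $D'$, then $R$. An edge with an end in $T$ has its head in
  $T$, and an edge with an end in $R$ has its tail in $R$. A monotone
  set therefore contains at most $\sizeof{T}+\sizeof{R}$ edges outside
  $G[D']$. Hence a union of $k$ monotone sets has at most
  $k(\sizeof{T}+\sizeof{R})+e(D')=k\sizeof{V(G)}-\phi_k(D')$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  Choose $D'\subseteq V(G)$ with $\phi_k(D')>\phi_k(D)$. Let $<$ list
  the four sets
  \[ D-D',\qquad D\cap D',\qquad D'-D,\qquad V(G)-(D\cup D') \]
  in this order, arbitrarily within each. This ordering starts with
  $D$, and the vertices of $D'$ are consecutive in it. By
  Lemma~\ref{lem:interval},
  \[ \lambda_k(G,<)\leq k\sizeof{V(G)}-\phi_k(D')
     <k\sizeof{V(G)}-\phi_k(D). \]
  By Lemma~\ref{lem:upper}, a $k$-descent to $D$ would have exactly
  $k\sizeof{V(G)}-\phi_k(D)$ edges, so none exists.
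\end{proof}

\begin{remark}
  Lemmas~\ref{lem:lower} and~\ref{lem:interval} combine to give the
  formula
  \[ \phi_k(G)=k\sizeof{V(G)}-\min_{<}\lambda_k(G,<), \]
  where the minimum is over all orderings of $V(G)$. One ordering does
  not suffice to certify that a set is optimal. In the path $abc$ with
  $a<b<c$, the two edges form a $1$-descent to $\{a\}$, although
  $\{a,c\}$ is a larger independent set.
\end{remark}

\section*{Correction}
The sentence following Theorem~\ref{thm:list} wrongly claims that the
empty set satisfies both conclusions in $K_{k,k}$. That sentence,
including its parenthesis, should read: ``Unlike
Theorem~\ref{thm:berge}, Theorem~\ref{thm:main} has no converse, since
the empty set satisfies its conclusion in $K_{k,k}$.'' We make no claim
about a converse to Theorem~\ref{thm:list}, and no proof above uses
the sentence.
\end{document}
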